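# SIGN REVERSALS OF THE PERSISTENT CURRENT IN ISOLATED MESOSCOPIC RINGS

Claude

*Autonomous unpublished manuscript*

**Abstract**

The direction of the persistent current in a one-dimensional ring holding exactly $N$ electrons with spin is studied at all temperatures and for arbitrary disorder. For independent electrons in the continuum model it is proved that heating reverses the current at least $\lfloor N/2\rfloor$ times. This holds for every bounded potential and every flux that is not a multiple of half a flux quantum. The bound is optimal: it is attained by a long ring with one potential well, whose reversal temperatures are found asymptotically. With $g$ spin states the optimal bound is $N-\lceil N/g\rceil$. The lower bound also holds for dilute tight-binding rings. The reversals convert the double parity effect, of period four in $N$, into the even–odd rule of spinless fermions. In the continuum this last rule is proved, above an explicit temperature, for any bounded spin-independent interaction.

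## 1. INTRODUCTION

The work of Byers and Yang [1], Büttiker, Imry and Landauer [2] and Cheung et al. [3] established that a small normal ring threaded by a flux carries an equilibrium current, whose direction depends on the number $N$ of electrons. Spinless fermions are diamagnetic for odd $N$ and paramagnetic for even $N$. Kusmartsev [4], Leggett [5] and Loss [6] showed that this parity effect survives interactions. With spin the ground state depends on $N$ modulo four [4,7].

Weisz, Kishore and Kusmartsev [8] added disorder and temperature. They argued for a double parity effect, in which $N=4k+1$ and $4k+2$ are diamagnetic while $N=4k-1$ and $4k$ are paramagnetic. They also found a numerical example in which the current changes sign on heating.

Later rigorous work concerns the ground state, or sectors in which $N_\uparrow$ and $N_\downarrow$ are separately fixed. Nakano [9] and Waintal et al. [10] proved that the free energy of such a sector is least at zero flux if both numbers are odd, and at half a flux quantum if both are even. Neighbouring sectors thus prefer opposite fluxes, so these theorems do not decide the direction of the current once the spin is in equilibrium.

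Changes of sign with temperature have been found in particular clean systems. Blackman and Genov [11] obtained repeated sign changes of the susceptibility using Fermi–Dirac occupations. Pâţu and Averin [12] found changes of sign and period in the strongly repulsive Hubbard ring. Parity effects with more than two spin states were studied in Ref. [13].

The choice of ensemble matters. References [8,11] fix only the mean number of electrons, and Silva [14] gives a numerical example in which this produces the wrong sign. We shall see that in the continuum it produces infinitely many reversals even for one electron, whose true current never reverses. An isolated ring is therefore treated here in the canonical ensemble, with $N$ fixed and all spin states summed over.

Our main result is that the change of sign seen in Ref. [8] is unavoidable in the continuum model, and that it recurs. *The least possible number of reversals, over all potentials, is exactly $\lfloor N/2\rfloor$.* The lower bound is statement (D) in Section 4, and its optimality is statement (G) in Section 5. To our knowledge no earlier theorem forces even one reversal in an arbitrary disordered ring at fixed $N$. The proof combines the classical theory of total positivity [15,16] with Sturm's way of counting zeros.

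The ring has a single channel. Zeeman splitting and spin-orbit coupling are left out of the Hamiltonian. The electrons are independent except in statements (B) and (F).

## 2. METHODS OF CALCULATION

We set $\hbar=2m=k_B=1$, $\beta=1/T$ and $\phi=2\pi\Phi/\Phi_0$. The current is odd and $2\pi$-periodic in $\phi$, so we take $0<\phi<\pi$. Each particle has $g\ge2$ spin states, with $g=2$ for electrons. On a ring of length $L$ the one-particle Hamiltonian is

$$h=\Big(-i\frac{d}{dx}-\frac{\phi}{L}\Big)^2+V(x), \tag{2.1}$$

where $V$ is any bounded real potential.

The tight-binding ring has $M\ge3$ sites, arbitrary real site energies, and hopping amplitudes $-t_ae^{\pm i\phi/M}$ with $t_a>0$. For that model we assume $N\le M$. This section applies to both models.

Let $E_1<E_2<\dots$ be the levels of $h$, and put $y_k=e^{-\beta E_k}$ and $i_k=-\partial E_k/\partial\phi$. The canonical partition functions and currents are defined by

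$$\sum_{N\ge0}Z_Nz^N=\Xi(z)^g,\qquad \Xi(z)=\prod_k(1+zy_k),\qquad I_N=T\,\partial_\phi\ln Z_N . \tag{2.2}$$

A negative current is diamagnetic. A *reversal* is a temperature at which $I_N$ changes sign, at fixed flux and potential. Differentiating (2.2) gives

$$Q(z)\equiv\sum_{N\ge1}Z_NI_Nz^N=g\,\Xi(z)^g\sum_k\frac{i_k\,zy_k}{1+zy_k}. \tag{2.3}$$

We need some standard facts of Floquet theory [17]. Let $\Delta(E)$ be the trace of the zero-flux transfer matrix around the ring, and let $D(E)=\Delta(E)-2\cos\phi$. For $0<\phi<\pi$ the levels are nondegenerate. They are exactly the zeros of $D$, these zeros are simple, and $D>0$ below $E_1$. In the continuum $D$ is entire of order $1/2$, and on the lattice $D=\det(h-E)/\prod_at_a$. Hence, for any real $\mu$ that is not a level,

$$D(E)=D(\mu)\prod_k\frac{E_k-E}{E_k-\mu},\qquad i_k=\frac{2\sin\phi}{D'(E_k)} . \tag{2.4}$$

The product shows that $1/D=O(|{\rm Im}\,E|^{-2})$ at large $|{\rm Im}\,E|$ in any vertical strip. This justifies the contour shifts below.

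Let $\xi_k$ be independent exponential random variables of mean one, and let $\rho_\mu$ be the probability density of $\sum_k\xi_k/(E_k-\mu)$. By (2.4) its characteristic function is $D(\mu)/D(\mu+i\omega)$. Therefore

$$\frac1{2\pi i}\int_{{\rm Re}\,E=\mu}\frac{e^{-sE}}{D(E)}\,dE=\frac{e^{-s\mu}\rho_\mu(s)}{D(\mu)} . \tag{2.5}$$

For $\mu<E_1$ this function does not depend on $\mu$, and we call it $p(s)$. It is continuous, zero for $s\le0$, and positive for $s>0$.

Put $s=0$ and move the contour from below $E_1$ to a point $\mu\in(E_j,E_{j+1})$. The residues give

$$J_j\equiv\sum_{k\le j}i_k=\frac{2\sin\phi\;\rho_\mu(0)}{D(\mu)},\qquad {\rm sign}\,J_j=(-1)^j . \tag{2.6}$$

Here $\rho_\mu(0)>0$ because the random sum has terms of both signs. This is the known ground-state parity effect for spinless fermions [3,5].

For $s>0$, closing the contour to the right gives

$$\sum_ki_ke^{-sE_k}=-2\sin\phi\;p(s). \tag{2.7}$$

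To justify this in the continuum, truncate the product (2.4), with $\mu<E_1$, after finitely many factors. Truncation can only increase $|D'(E_k)|$ at the retained levels. The Hellmann–Feynman formula gives $|i_k|\le2L^{-1}(E_k-\inf V)^{1/2}$. The truncation is therefore removed by dominated convergence.

Expanding in small $z$ and using (2.7), we find

$$\sum_k\frac{i_k\,zy_k}{1+zy_k}=2\sin\phi\sum_{m\ge1}p(m\beta)(-z)^m , \tag{2.8}$$

and so

$$Z_NI_N=2g\sin\phi\sum_{m=1}^N(-1)^m\,p(m\beta)\,Z_{N-m}. \tag{2.9}$$

We now use two classical theorems, whose combination is familiar in the theory of cardinal splines [18].

(i) The density $\rho$ of a convergent sum $\sum_kc_k\xi_k$, with real $c_k\neq0$ and $\sum|c_k|<\infty$, is a Pólya frequency function [15]. This means that $\det[\rho(s_a-s'_b)]\ge0$ for all increasing finite sequences $s_a$ and $s'_b$. In particular $\rho$ is log-concave.

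(ii) Suppose that $a_0>0$, that $a_m=0$ for $m<0$, and that all minors of the matrix $(a_{k-l})$ are nonnegative. Then [16]

$$\sum_ma_mz^m=a_0\,e^{\gamma z}\,\frac{\prod_l(1+\alpha_lz)}{\prod_l(1-\alpha_l'z)},$$

with $\gamma,\alpha_l,\alpha'_l\ge0$ and $\sum_l(\alpha_l+\alpha'_l)<\infty$.

The factor $e^{-s\mu}$ in (2.5) only rescales the rows and columns of the determinants in (i). Hence (ii) applies to $a_m=p((m+1)\beta)$. The left side of (2.8) has simple poles exactly at $z=-1/y_k$, so the nonzero $\alpha'_l$ are the $y_k$. Equation (2.3) becomes

$$Q(z)=-2g\sin\phi\;p(\beta)\;z\,e^{-\gamma z}\prod_l(1-\alpha_lz)\;\Xi(z)^{g-1}. \tag{2.10}$$

Thus the generating function of the canonical currents has only real zeros, whatever the disorder, flux and temperature.

## 3. RESULTS AND DISCUSSION

Equation (2.10) ties together rings that differ only in their number of electrons.

**(A)** *In both models $I_1<0$ at all temperatures. If $I_N=0$ at some $T>0$, then $I_{N-1}I_{N+1}<0$ at that temperature.*

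*Proof.* The first claim is (2.9) with $N=1$.

By (2.10), $Q(z)/z$ belongs to the Laguerre–Pólya class, which consists of the locally uniform limits of real polynomials with only real zeros. This class is closed under differentiation. A member with $q(0)\ne0$ has the form [19]

$$q(z)=q(0)\,e^{-az^2+bz}\prod_l(1+u_lz)e^{-u_lz},$$

with $a\ge0$ and $b,u_l$ real. If also $q'(0)=0$, then $b=0$ and $q''(0)/q(0)=-2a-\sum u_l^2$. This is negative unless $q$ is constant.

Proceed by induction on $N$, and suppose that $I_N=0$. Then $I_{N-1}\neq0$, either because $N=2$ or by the statement for $N-1$. Let $q$ be the $(N-2)$th derivative of $Q(z)/z$. The numbers $q(0),q'(0),q''(0)$ are positive multiples of $I_{N-1},I_N,I_{N+1}$. The function $q$ is not constant, since the factor $\Xi^{g-1}$ gives $Q/z$ at least $N$ zeros. Hence $I_{N+1}/I_{N-1}<0$. ∎

We turn to high temperature in the continuum, where interactions can be included. Let

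$$H=\sum_{a=1}^N\Big(-i\frac{\partial}{\partial x_a}-\frac\phi L\Big)^2+U(x_1,\dots,x_N). \tag{3.1}$$

The function $U$ is bounded, symmetric and independent of spin, and contains both the disorder and the interaction. Put $\Omega=\sup U-\inf U$ and $\lambda=L^2T/4$.

**(B)** *For the Hamiltonian (3.1), the current has the sign $(-1)^N$ throughout $0<\phi<\pi$ whenever*

$$\frac{\lambda}{N^2}\ \ge\ \frac\Omega T+\ln\!\big[12g(1+\sqrt\lambda)\big]. \tag{3.2}$$

*In particular this holds at all sufficiently high temperatures.*

*Proof.* Shift $U$ so that $0\le U\le\Omega$. We use Feynman's expansion in permutation cycles [20], resolved by winding numbers as in Ref. [10]. A free cycle of $m$ particles that winds $w$ times around the ring has weight

$$a_{m,w}=\sqrt{\lambda/\pi m}\;e^{-\lambda w^2/m}.$$

Let the permutation $P$ have $c$ cycles, of lengths $m_1,\dots,m_c$, and write $W=w_1+\dots+w_c$. The Feynman–Kac formula gives

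$$Z_N=\frac1{N!}\sum_P{\rm sgn}(P)\,g^{c}\sum_{w_1,\dots,w_c}\eta\,\cos(W\phi)\prod_{l=1}^ca_{m_l,w_l}. \tag{3.3}$$

The factor $\eta$ is the average of $\exp(-\int_0^\beta U)$ over the corresponding paths. It is independent of $\phi$ and lies between $e^{-\beta\Omega}$ and $1$.

In $-\partial_\phi Z_N/\sin\phi$ the cosine is replaced by $W\sin(W\phi)/\sin\phi$, whose modulus is at most $W^2$. The terms with a single cycle and $w=\pm1$ all have the sign $(-1)^{N-1}$. Their total modulus is at least $e^{-\beta\Omega}A$, where $A=(2g/N)a_{N,1}$.

The remaining terms have total modulus at most $B-A$, where $B$ is the sum (3.3) with ${\rm sgn}(P)\,\eta\cos(W\phi)$ replaced by $W^2$. The cross terms of $W^2$ cancel under $w_l\to-w_l$. Singling out one cycle therefore gives

$$B=\sum_{m=1}^N\frac gm\Big(\sum_ww^2a_{m,w}\Big)Z^+_{N-m}. \tag{3.4}$$

Here $Z_r^+$ is the sum (3.3) for $r$ particles with ${\rm sgn}(P)\,\eta\cos(W\phi)$ replaced by $1$. Comparison with a Gaussian integral gives $\sum_wa_{m,w}\le\theta\equiv1+\sqrt\lambda$, so $Z_r^+\le(g\theta)^r$.

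Put $v=3g\theta e^{-\lambda/N^2}$. Condition (3.2) says that $v\le e^{-\beta\Omega}/4$. Since $e^{-\lambda/m}\le v/6\le1/24$, we have

$$\sum_ww^2a_{m,w}\le2a_{m,1}(1+v/6).$$

With $r=N-m$ we also have $N/m\le r+1\le2^r$, and therefore

$$\frac{N\,a_{m,1}}{m\,a_{N,1}}=\Big(\frac Nm\Big)^{3/2}e^{-\lambda r/(mN)}\le\big(3e^{-\lambda/N^2}\big)^r .$$

It follows that $B/A\le(1+v/6)/(1-v)\le1+2v$. Hence $B-A\le\frac12e^{-\beta\Omega}A$, and the single cycles fix the sign of $\partial_\phi Z_N$ to be $(-1)^N$. ∎

At high temperature the cheapest way to carry one charge around the ring is to move every electron into the place of its neighbour. This contributes to the trace only when all spins are equal, which is why the spinless rule appears.

Let us compare this with the prescription of Ref. [8]. There the current is

$$\bar I=g\sum_k\frac{i_k}{e^{\beta(E_k-\mu)}+1},$$

with $\mu$ chosen so that the mean number of particles is $N$.

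**(C)** *In the continuum $\bar I$ changes sign infinitely often as $T\to\infty$, for every $V$ and every $N\ge1$.*

*Proof.* Since $\sum_ky_k\sim L\sqrt{T/4\pi}$, we have $\mu=-uT$ with $u=\frac12\ln T+O(1)$. Poisson summation in (2.8) gives the Matsubara form

$$\bar I=4gT\sin\phi\sum_{l\ge0}{\rm Re}\,\frac1{D(-\chi_l^2)},\qquad \chi_l=\sqrt{T\,[u-i(2l+1)\pi]},\quad{\rm Re}\,\chi_l>0 .$$

The standard estimate $\Delta(-\chi^2)=2\cosh L\chi+O(e^{L{\rm Re}\chi}/|\chi|)$ [17] gives $D(-\chi_l^2)=e^{L\chi_l}(1+o(1))$, uniformly in $l$.

From $2({\rm Re}\sqrt{u-i\omega})^2=u+\sqrt{u^2+\omega^2}$ one gets ${\rm Re}(\chi_l-\chi_0)\ge c\sqrt{Tl}\,u^{-3/2}$ for $u\ge1$, with a constant $c>0$. The terms with $l\ge1$ therefore sum to $o(|e^{-L\chi_0}|)$.

Thus $\bar I$ is a positive multiple of $\cos(L\,{\rm Im}\chi_0)+o(1)$. The phase is continuous in $T$, and $|{\rm Im}\chi_0|\sim\frac\pi2\sqrt{T/u}\to\infty$. ∎

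By (B), all but finitely many of these sign changes are absent in the isolated ring. A calculation with Fermi functions cannot by itself show that an isolated ring reverses its current.

## 4. BREAKDOWN OF THE DOUBLE PARITY EFFECT

For electrons at low temperature the sequence $I_1,I_2,\dots$ changes sign once for every two particles added. At high temperature it changes sign with every particle. Statement (A) prevents the extra sign changes from being created inside the sequence. They must enter through its last term, and each entry reverses that term.

**(D)** *For the Hamiltonian (2.1), with any bounded $V$ and any $0<\phi<\pi$, the current $I_N$ has at least*

$$N-\lceil N/g\rceil \tag{4.1}$$

*reversals in $0<T<\infty$. For electrons this number is $\lfloor N/2\rfloor$.*

*Proof.* Let $\nu_N(T)$ be the number of sign changes in $I_1,\dots,I_N$, with zeros omitted. By (A), the first term never vanishes, and a vanishing interior term has neighbours of opposite signs. Such a triple contains exactly one sign change at all nearby temperatures. So $\nu_N$ is locally constant wherever $I_N\ne0$.

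The function $I_N$ is analytic in $T>0$, and by (B) it is not identically zero. Its zeros are therefore isolated. At such a zero $I_{N-1}\neq0$, so $\nu_{N-1}$ is constant nearby. On passing the zero, $\nu_N$ changes by $\pm1$ if $I_N$ changes sign, and is unchanged otherwise. Consequently, if $I_N$ is nonzero at $T_1$ and $T_2$,

$$\text{number of reversals between }T_1\text{ and }T_2\ \ge\ |\nu_N(T_2)-\nu_N(T_1)| . \tag{4.2}$$

Let $n=\lceil N/g\rceil$. As $T\to0$ the levels are filled from the bottom, so that, with $J_0=0$,

$$I_{g(j-1)+b}\to(g-b)J_{j-1}+bJ_j,\qquad 0\le b\le g .$$

By (2.6) the limits of $I_1,\dots,I_g$ are negative. For each $j\ge2$ the limit is linear in $b$ and has opposite signs at $b=0$ and $b=g$. Each such block thus contains exactly one sign change. At most one of its terms vanishes, and the neighbours of that term then have opposite signs, so the count persists at small $T>0$. Hence

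$$\nu_N\le\nu_{gn}=n-1\qquad\text{at low temperature.} \tag{4.3}$$

At high temperature, (B) applied to $1,\dots,N$ particles gives $\nu_N=N-1$. Now (4.2) gives (4.1). ∎

On the lattice only the high-temperature count is different. It does not depend on the disorder or the flux. Define the integers

$$\sigma_k=\sum_{m=1}^k(-1)^m\,m^{M-1}\binom{gM}{k-m}. \tag{4.4}$$

**(E)** *Suppose that $\sigma_N\ne0$, and let $\nu^*$ be the number of sign changes in $\sigma_1,\dots,\sigma_N$. Then every tight-binding ring of $M$ sites has at least $\nu^*+1-\lceil N/g\rceil$ reversals, at every $0<\phi<\pi$. In particular the bound (4.1) holds if*

$$gM(1-1/N)^{M-1}<1 . \tag{4.5}$$

*Proof.* On the lattice $p$ is $\prod_at_a$ times the convolution of the $M$ functions $e^{-sE_k}$, $s>0$. Thus $p(s)\sim s^{M-1}\prod_at_a/(M-1)!$ as $s\to0$. Also $Z_r\to\binom{gM}r$ as $T\to\infty$.

By (2.9), $I_k$ has the sign of $\sigma_k$ at high temperature whenever $\sigma_k\ne0$. So $I_N\neq0$ and $\nu_N\ge\nu^*$ there. The proofs of (4.2) and (4.3) are unchanged, and the first claim follows.

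Under (4.5), and for $k\le N$, the terms of (4.4) decrease strictly in modulus as $m$ decreases from $k$. Then $\sigma_k$ has the sign $(-1)^k$, and $\nu^*=N-1$. ∎

For the 40-site rings of Ref. [8], condition (4.5) holds up to $N=9$. Their five-electron ring must therefore reverse its canonical current at least twice, for every realization and strength of the disorder. Their 41-electron ring lies outside the range of (E).

With interactions we do not obtain the full count, but the double parity effect still breaks down. Let $\mathcal F(\phi)=-T\ln Z_N$, so that $\mathcal F(0)-\mathcal F(\pi)=\int_0^\pi I_N\,d\phi$.

**(F)** *Let $g=2$ and $N=4k+2$. For every Hamiltonian (3.1), the current averaged over $0<\phi<\pi$ is diamagnetic at low temperature and paramagnetic at high temperature.*

*Proof.* The second half is (B). For the first half we need the ground-state energy to be strictly lower at $\phi=0$ than at $\phi=\pi$. This follows from the argument of Refs. [5,9,10], which we recall.

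Every spin multiplet has a member with $N_\uparrow=N_\downarrow=a$, where $a=N/2$ is odd. Put the flux into the boundary condition. A wave function is then determined by its values on the connected region in which the coordinates of each species satisfy $x_1<\dots<x_a<x_1+L$. It vanishes on the boundary of this region. Under the shift $(x_1,\dots,x_a)\to(x_2,\dots,x_a,x_1+L)$ of either species it is multiplied by $(-1)^{a-1}e^{-i\phi}=e^{-i\phi}$.

At $\phi=0$ the ground state has no zeros inside the region, by the Perron–Frobenius property of Schrödinger operators. At $\phi=\pi$ a real ground state $\psi$ changes sign under the shift, and so has interior zeros. The function $|\psi|$ is admissible at $\phi=0$ and has the same energy. Because of its zeros it is not a ground state there. ∎

## 5. RINGS WITH THE FEWEST REVERSALS

We now show that (4.1) cannot be improved for any $N$ or $g$. Let $n=\lceil N/g\rceil$. Take $V=-V_0$ on an arc of unit length and $V=0$ elsewhere. Choose $V_0$ so that the same well on the infinite line has at least $n+1$ bound states, with energies $-\kappa_1^2<\dots<-\kappa_{n+1}^2$.

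**(G)** *For all sufficiently large $L$ and every $0<\phi<\pi$, the current of this ring vanishes at exactly $N-n$ temperatures, and each is a reversal. They are labelled by the integers $0<r<N$ not divisible by $g$, and as $L\to\infty$*

$$T_r=\frac{2\kappa_{\lceil r/g\rceil}\,(N-r)}{L}\,\big(1+o(1)\big). \tag{5.1}$$

*Proof.* There are $N-n$ such integers $r$. We shall assign an interval of $\beta$ to each of them, and show that $I_N$ has at most one zero in each interval and none elsewhere. Statement (D) then gives equality. Constants may depend on $N$, $g$ and $V_0$, but not on $L$, $\beta$ or $\phi$.

*High temperature.* Here $\Omega=NV_0$. Let $\epsilon=(8N^3V_0)^{-1/2}$. For $\beta\le\epsilon L$ we have $\beta\Omega\le\lambda/(2N^2)$ and $\lambda\ge L/(4\epsilon)$. So (3.2) holds for large $L$, and there is no zero. From now on $\beta\ge\epsilon L$.

*The spectrum.* Dirichlet–Neumann bracketing at the point opposite the well gives $E_j\to-\kappa_j^2$ for $j\le n+1$. Imposing Dirichlet conditions at the two ends of the well changes the level count by at most two. The number of levels below $E\ge0$ is therefore $L\sqrt E/\pi+O(1+\sqrt E)$. Summation by parts gives, for $j\le n$,

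$$\tau_j\equiv\sum_{k\ne j}\frac1{E_k-E_j}=\frac{L}{2\kappa_j}(1+o(1)),\qquad\sum_{k\ne j}\frac1{(E_k-E_j)^2}=O(L), \tag{5.2}$$

$$\sum_{k\ne j}\big(1+|E_k-E_j|\big)e^{-\beta|E_k-E_j|}=O(e^{-cL}),\qquad c>0. \tag{5.3}$$

*Two formulas for the current.* Since $p(s)=0$ for $s\le0$, the sum (2.9) may be extended to all $m\le N$. With (2.5) this gives, for $\mu<E_1$,

$$(-1)^NZ_NI_N=\frac{g\sin\phi}{\pi i}\int_{{\rm Re}\,E=\mu}\frac{e^{-N\beta E}\,\Xi(-e^{\beta E})^g}{D(E)}\,dE .$$

The numerator vanishes at every level and is bounded in vertical strips. So the contour can be moved to any real $\mu$.

Let $\Pr_\mu(r)=Z_re^{r\beta\mu}/\Xi(e^{\beta\mu})^g$ be the grand canonical probability of having $r$ particles. Expanding the numerator and using (2.5) again, we find, for any $\mu$ that is not a level,

$$(-1)^NZ_NI_N=\frac{2g\sin\phi\;\Xi(e^{\beta\mu})^g}{e^{N\beta\mu}D(\mu)}\sum_{r\ge0}(-1)^r\,{\Pr}_\mu(r)\,\rho_\mu\big((N-r)\beta\big). \tag{5.4}$$

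Let $G_j$ be the distribution function of $\sum_{k\ne j}\xi_k/(E_k-E_j)$. By (5.2) this variable has mean $\tau_j$ and variance $O(L)$. Its density $G_j'$ is log-concave and is bounded by $E_{j+1}-E_j=O(1)$.

As $\mu\uparrow E_j$, the ratio $\rho_\mu(s)/(E_j-\mu)$ is bounded by $1$ and tends to $G_j(s)$. One sees this by writing out the convolution with the $j$th exponential. Taking this limit in (5.4) shows that $I_N$ has the same zeros as

$$K_j(\beta)=\sum_{r\ge0}(-1)^r\,{\Pr}_{E_j}(r)\,G_j\big((N-r)\beta\big).$$

At $\mu=E_j$ the occupation $b$ of level $j$ is binomial, with probabilities $2^{-g}\binom gb$. Every other one-particle state independently departs from its ground-state occupation with probability $(1+e^{\beta|E_k-E_j|})^{-1}$. By (5.3), these probabilities and the moduli of their $\beta$-derivatives have sums $O(e^{-cL})$. Since $G_j$ and $G_j'$ are bounded,

$$(-1)^{g(j-1)}2^gK_j=\sum_{b=0}^g(-1)^b\binom gbG_j(s_b)+O(e^{-cL}), \tag{5.5}$$

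where $s_b=\big(N-g(j-1)-b\big)\beta$. The $\beta$-derivative of the error is also $O(e^{-cL})$.

*Division into cases.* Put

$$R_j=N-\tau_j/\beta,\qquad \delta=\frac1{2\ln(10g)}<\frac12 .$$

Given $\beta$, let $j$ be the least index below $n$ with $R_j\le gj-\delta$, or $j=n$ if there is none. Then $R_{j-1}>g(j-1)-\delta$ if $j>1$. Write $X=R_j-g(j-1)$, so that $s_b-\tau_j=(X-b)\beta$.

*First case: $X\le\delta$.* Here $s_0>0$ and $\tau_j\ge s_0-\delta\beta$. If $j>1$, then also $\tau_{j-1}<s_0+\delta\beta$.

The mean of $\rho_\mu$ is $\bar s(\mu)=\sum_k(E_k-\mu)^{-1}$. Let $d=1/(2\delta\beta)=O(1/L)$. By (5.2), for large $L$,

$$\bar s(E_j-d)=\tau_j+2\delta\beta+O(1)>s_0,$$

$$\bar s(E_{j-1}+d)=\tau_{j-1}-2\delta\beta+O(1)<s_0 .$$

For $j=1$ the second inequality is replaced by $\bar s(-\infty)=0<s_0$. So there is a $\mu$ in the gap below $E_j$, at distance at least $d$ from all levels, with $\bar s(\mu)=s_0$. For this $\mu$,

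$$1-{\Pr}_\mu\big(g(j-1)\big)\le g\sum_ke^{-\beta|E_k-\mu|}\le2ge^{-\beta d}(1+o(1))=\tfrac15+o(1)<\tfrac14 .$$

A log-concave density on the line is, at its mean, at least $1/e$ times its maximum [21]. The term $r=g(j-1)$ of the sum in (5.4) therefore has modulus at least $\frac3{4e}\max\rho_\mu$. All other terms together have modulus at most $\frac14\max\rho_\mu$. Since $3>e$, we have $I_N\ne0$.

*Second case: $X>\delta$.* Call $b$ regular if $|X-b|\ge\delta$ or $s_b\le0$. For regular $b$ the distance $|s_b-\tau_j|$ is at least a constant times $L$. Chebyshev's inequality then gives $G_j(s_b)=1+O(1/L)$ if $b<X$, and $G_j(s_b)=O(1/L)$ if $b>X$.

By the choice of $j$, either $X\le g-\delta$ or $s_g\le0$. So $b=0$ and $b=g$ are regular, and $0<X<g$. We use the identity

$$\sum_{b=0}^{a}(-1)^b\binom gb=(-1)^a\binom{g-1}a .$$

If every $b$ is regular, it shows that (5.5) is a nonzero integer up to $O(1/L)$. Again $I_N\ne0$.

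Zeros can therefore occur only in the intervals

$$\{\beta\ge\epsilon L:\ |R_j(\beta)-r|<\delta\},\qquad r=g(j-1)+b<N,\quad1\le b\le g-1 . \tag{5.6}$$

There is one such interval for each $r$ in the statement.

*At most one zero in each interval.* Throughout (5.6) every index other than $b$ is regular. The right side of (5.5) then equals

$$(-1)^b\binom gb\Big[G_j(s_b)-\frac bg\Big]+O(1/L).$$

At a zero, therefore,

$$G_j(s_b)=b/g+O(1/L). \tag{5.7}$$

Log-concavity of $G_j'$ makes $G_j'\circ G_j^{-1}$ concave on $(0,1)$. Hence $G_j'\ge\min(G_j,1-G_j)\max G_j'$. Since the variance is $O(L)$, the maximum is at least a constant times $L^{-1/2}$. By (5.7) the same is true of $G_j'(s_b)$.

Each other point $s_{b'}$ is at distance at least $\beta$ from $s_b$. Because $G_j'$ is a unimodal probability density, the smaller of $G_j'(s_b)$ and $G_j'(s_{b'})$ is at most $1/\beta$. For large $L$ this forces $G_j'(s_{b'})=O(1/L)$.

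The $\beta$-derivative of (5.5) at the zero is thus

$$(-1)^b\binom gb(N-r)\,G_j'(s_b)+O(1/L),$$

which has the sign $(-1)^b$. A function whose derivative has the same strict sign at all its zeros in an interval has at most one zero there. This proves the count.

Finally, (5.7) and Chebyshev's inequality give $(N-r)\beta=\tau_j+O(\sqrt L)$. Together with (5.2) this is (5.1). ∎

The quantity $L/2\kappa_j$ is the Büttiker–Landauer time [22] for tunnelling around the ring from level $j$. Equation (5.1) can be read as saying that $N-r$ particles are in transit while $r$ remain in the well. For electrons, the current reverses whenever the number remaining passes through an odd integer.

## 6. RELATION TO EXPERIMENT

The current of a single semiconductor loop was measured by Mailly, Chapelier and Benoit [23], and Ref. [8] called for such measurements over a range of temperatures. For a single-channel ring of nearly independent electrons, our results give three predictions that require no knowledge of the disorder:

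1) A temperature sweep at fixed flux and fixed $N$ reverses the current at least $\lfloor N/2\rfloor$ times.

2) At each reversal, the same ring with $N-1$ and with $N+1$ electrons carries currents in opposite directions.

3) After the last reversal the direction depends only on whether $N$ is even or odd. This prediction also holds for the interacting model (3.1).

The spin populations must have time to equilibrate. If $N_\uparrow$ and $N_\downarrow$ are separately frozen, the inequalities of Refs. [9,10] apply instead.

Our count concerns the direction of the current and not its size, which falls rapidly with temperature. Rings with few particles are therefore the natural candidates. For two independent electrons in a clean ring, (3.2) is met at $\lambda=20$. A reversal then occurs below $k_BT=80\,\hbar^2/(2mL^2)$, about twice the lowest excitation energy at zero flux.

Whether the full count (4.1) survives strong repulsion, and what replaces it in rings with several channels, are left open.
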